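\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\flux}{flux}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Martingales and wavelet sets]{Martingales, matchings, and Larson's problem on wavelet sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the squared modulus of the Fourier transform of an orthonormal wavelet is an average of indicator functions of wavelet sets. In particular its support contains a wavelet set, which answers a question of Larson. The result holds in every dimension for every expansive real dilation. For an arbitrary dilation it holds exactly when the Calder\'on formula does. For integer dilations, and for systems built over Julia sets and subshifts, it follows from two tiling identities alone.
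\end{abstract}
\maketitle
\tableofcontents

\section{INTRODUCTION}

This paper applies martingales and measurable graph theory to a question about the structure of wavelets. The simplest wavelets come from sets which tile frequency space both by translations and by dilations. We show that the frequency distribution of every wavelet is a mixture of such tiles.

Our point of departure is the work of Dutkay and Jorgensen \cite{DJ07}, where wavelet constructions are described by measures on the backward orbits of a finite-to-one map. In that picture a general filter prescribes a random choice among the preimages of a point, and a filter which comes from a tile prescribes a deterministic one. It is natural to ask whether the random objects are averages of deterministic ones. On a single orbit this is a question about doubly stochastic matrices. The difficulty is to make the choices measurably on all orbits at once, and to do so for wavelets which have no scaling function.

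\subsection{Wavelets}
Let $A$ be an invertible real $d$ by $d$ matrix, and let $B$ be its transpose. A family $\psi_1,\dots,\psi_N\in L^2(\br^d)$ is an \emph{orthonormal wavelet} if the functions
\begin{equation}\label{system}
|\det A|^{j/2}\psi_i(A^jx-k),\quad(j\in\bz,\ k\in\bz^d,\ 1\le i\le N),
\end{equation}
form an orthonormal basis. Other lattices reduce to $\bz^d$ by a linear change of variables. We write $\hat\psi(\xi)=\int\psi(x)\mathrm{e}^{-2\pi \mathrm{i}x\cdot\xi}\dd x$ and $\supp\hat\psi=\{\hat\psi\ne0\}$. If $A$ is expansive, i.e., all its eigenvalues have modulus greater than $1$, then $f_i=|\hat\psi_i|^2$ satisfies, almost everywhere,
\begin{align}
\sum_{k\in\bz^d}f_i(\xi+k)&=1,\quad(1\le i\le N),\label{trans}\\
\sum_{i=1}^N\sum_{j\in\bz}f_i(B^j\xi)&=1.\label{cald}
\end{align}
The first identity expresses orthonormality of the translates. The second is the \emph{Calder\'on formula}; see \cite{CCMW02}. Measurable sets $W_1,\dots,W_N$ form a \emph{wavelet set} if their indicator functions satisfy (\ref{trans}) and (\ref{cald}). In that case $\hat\psi_i=\chi_{W_i}$ defines an orthonormal wavelet. These sets are basic to the operator theoretic approach of Dai and Larson \cite{DL98}.

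In the late 1990s Larson asked whether $\supp\hat\psi$ must contain a wavelet set for every orthonormal wavelet $\psi$; see \cite{Lar07} and the survey \cite{BR20}. The question was open already for $d=N=1$ and $A=2$. Rzeszotnik answered it for wavelets which come from a multiresolution analysis (see \cite{BR20}), and Rzeszotnik and Speegle \cite{RS02} for wavelets with sufficiently small frequency support. The closest result to ours is due to Bownik, Rzeszotnik and Speegle \cite{BRS26}. Viewing $|\hat\psi|^2$ as a doubly stochastic matrix, they found in its support a possibly non-measurable set with both tiling properties. They left the measurable problem open. The analogous passage from functions to sets for two lattices is studied in \cite{Spe26}.

We answer Larson's question in a stronger form (Theorem \ref{thmain} and Corollary \ref{corlarson}). \emph{For every expansive $A$ and every orthonormal wavelet, there is a jointly measurable family of wavelet sets $(W_{1,t},\dots,W_{N,t})$, $0\le t\le1$, such that}
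\begin{equation}\label{average}
|\hat\psi_i(\xi)|^2=\int_0^1\chi_{W_{i,t}}(\xi)\dd t,\quad(\text{a.e. }\xi\in\br^d,\ 1\le i\le N).
\end{equation}
Almost every one of these wavelet sets lies in the support, up to a null set.

For a Meyer wavelet, (\ref{average}) can be seen by hand. Suppose the scaling function $\varphi$ has $|\hat\varphi|$ nonincreasing on $[0,\infty)$. Choose $b\in[\frac13,\frac23]$ at random, so that $b>\xi$ has probability $|\hat\varphi(\xi)|^2$ for $\xi\ge0$. Then $|\hat\varphi|^2$ is the mean of $\chi_{[b-1,b)}$, and $|\hat\psi|^2$ is the mean of the indicator of the wavelet set $[2b-2,b-1)\cup[b,2b)$.

\subsection{Examples (Julia sets, subshifts)}
If $A$ has integer entries, then $B$ induces a finite-to-one endomorphism of the torus $\bt^d=\br^d/\bz^d$. In this case orthogonality is not needed: every nonnegative solution of (\ref{trans}) and (\ref{cald}) is an average of wavelet sets. This is an analogue of Birkhoff's theorem that doubly stochastic matrices are averages of permutation matrices.

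We prove it in the setting of \cite{DJ07}, for a finite-to-one map with a strongly invariant measure (Theorem \ref{thendo}). So it applies also to rational maps on their Julia sets, and to subshifts. It covers Parseval wavelets as well.

\subsection{Martingales}
The identities (\ref{trans}) and (\ref{cald}) say that $(f_i)$ is a fractional perfect matching in a bipartite graph, and wavelet sets are the measurable perfect matchings. The vertices have infinite degree, so weight can escape to infinity and the convex set of solutions is not compact. We reach its extreme points by a martingale. Since the mean stays fixed, no weight is lost in the limit.

\subsection{The general theory}
The measurable form of Birkhoff's theorem is false for general graphs, by an example of Laczkovich \cite{Lac88}; see \cite{PR15} for an approximate version. For hyperfinite graphs with an invariant probability measure, Bowen, Kun and Sabok \cite{BKS21} showed that extreme fractional matchings are integral except on lines of weight $\frac12$, and they removed the lines in the one-ended case. We take two ideas from their work. One is the reduction to lines. The other is to mix an extreme point with a small multiple of the original matching, and then to add cycles with random signs. Their theorems do not apply here, because dilation does not preserve measure. Without an invariant measure, matchings in acyclic graphs were studied by Conley and Miller \cite{CM17}.

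Sections \ref{Fun}--\ref{Mar} carry out the reduction to lines for a quasi-invariant measure. Section \ref{End} shows that no lines occur over an endomorphism, which already settles Larson's original question. For other dilations we use orthogonality. In Section \ref{Uni} we prove that, on a hyperfinite graph, the squared moduli of the entries of a unitary matrix always form an average of measurable perfect matchings. Section \ref{Arb} applies this to wavelets.

\section{FUNCTIONS AND MEASURES ON GRAPHS}\label{Fun}

A \emph{graph} $G$ will consist of the following data:
\begin{itemize}
\item a standard Borel space $V=V_0\sqcup V_1$ of vertices;
\item a Borel set $E\subset V_0\times V_1$ of edges, such that every vertex lies on at least one and at most countably many edges;
\item a Borel probability measure $\nu$ on $E$ which is \emph{quasi-invariant}: the connected components which meet a null set of edges together have a null set of edges.
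\end{itemize}
A family of vertices or of subgraphs is \emph{null} if the components which it meets together have a null set of edges. Null unions of components are discarded freely.

We always assume that $G$ is \emph{hyperfinite}. This means that, off a null set, the relation of lying in the same component is the union of Borel equivalence relations $R_1\subset R_2\subset\cdots$ on $V$ with finite classes.

\subsection{Borel choices}
We fix a Borel linear order on $V$, and use it to make all choices among finitely many objects. By the Luzin--Novikov theorem, sums, quantifiers and choices over the vertices or the finite subsets of a component preserve Borel measurability. We also use the following standard consequence of \cite[Lemma 7.3]{KM04}.

\begin{lemma}\label{lemcolor}
A Borel family of finite subgraphs, each contained in a component and with countably many members in each component, splits into countably many Borel subfamilies whose members are pairwise vertex-disjoint.
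\end{lemma}

The next lemma is a form of amenability. Its use below is modeled on the selection of ends in \cite{Ada90}.

\begin{lemma}\label{lemmean}
Let $H$ be a Borel subgraph of $G$. Let $i\mapsto v_i$ be a countable-to-one Borel map from a standard Borel space $I$ to the vertices of $H$. Let $S_i$ be a subset of the $H$-component $K_i$ of $v_i$, depending in a Borel way on $i$. Then, off a null set, each component $K$ of $H$ carries a finitely additive probability $m_K$, defined on all sets of its vertices, such that $i\mapsto m_{K_i}(S_i)$ is Borel.
\end{lemma}

\begin{proof}
Let $\rho_k(v)$ be the least vertex which lies both in the $R_k$-class and in the $H$-component of $v$. Give $I$ a finite measure whose null sets are those for which the $v_i$ form a null family. By weak compactness in $L^2(I)$ and Mazur's lemma, some finite convex combinations $\sum_{k\ge n}t_{n,k}\chi_{S_i}(\rho_k(v_i))$ converge for almost every $i$ as $n\to\infty$.

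For $v\in K$ and $S\subset K$, let $m_K(S)$ be the limit of $\sum_kt_{n,k}\chi_S(\rho_k(v))$ along a fixed free ultrafilter. This does not depend on $v$, because $\rho_k(v)=\rho_k(w)$ for $v,w\in K$ and all large $k$.
\end{proof}

\subsection{Matchings and circulations. Definitions}
\begin{enumerate}
\item A \emph{fractional matching} is a Borel function $f:E\to[0,1]$ with $\sum_{e\ni v}f(e)=1$ for almost every vertex $v$. It is a \emph{perfect matching} if its values lie in $\{0,1\}$, and \emph{half-integral} if they lie in $\{0,\frac12,1\}$.
\item A real function $z$ on edges is read as a flow, which sends $z(e)$ from the endpoint of $e$ in $V_0$ to the endpoint in $V_1$. It is \emph{conserved} at $v$ if $\sum_{e\ni v}z(e)$ converges absolutely to $0$. A \emph{circulation} is a Borel flow conserved at almost every vertex. Sending $t$ units along a path means adding $t$ and $-t$ alternately to its edges.
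\item A \emph{line} is a doubly infinite simple path.
\end{enumerate}
Functions which agree almost everywhere are identified. The fractional matchings form a convex set. A point $g$ of this set is extreme if and only if every circulation with $|z|\le Cg$, for some constant $C$, is zero.

\subsection{Examples}
\begin{example}\label{exlac}
Laczkovich \cite{Lac88} constructed a graph in which almost every component is a line, and which has no measurable perfect matching. The constant $\frac12$ is a fractional matching of this graph.
\end{example}

\begin{example}\label{extile}
Let $T$ be a Borel bijection of a standard Borel space $Z$, and let $p:Z\to X$ be a countable-to-one Borel map into another such space. Let $f_1,\dots,f_N\ge0$ be Borel functions with $\sum_i\sum_{j\in\bz}f_i(T^j\xi)=1$ for all $\xi\in Z$.

Then $T$ has no periodic points. On each orbit $\sum_if_i$ attains its maximum finitely many times, and the first of these points is a Borel representative of the orbit. So $V_0=Z/T$ is a standard Borel space. Put $V_1=X\times\{1,\dots,N\}$, and let $(\xi,i)$ be an edge from the orbit of $\xi$ to $(p(\xi),i)$, with weight $f(\xi,i)=f_i(\xi)$. We call this the \emph{tiling graph}. The standing assumptions will be checked where we use it.

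For $Z=\br^d$, $T=B$ and $X=\bt^d$, the fractional matchings are the nonnegative solutions of (\ref{trans}) and (\ref{cald}), and the perfect matchings are the wavelet sets.
\end{example}

\section{EXTREME POINTS}\label{Ext}

We show that Example \ref{exlac} describes the only way in which an extreme point can fail to be a perfect matching. When there is an invariant probability measure, branching is excluded by counting edges. That is not possible here, so we construct a circulation from the branch points.

\begin{theorem}\label{thext}
Let $g$ be an extreme fractional matching. Then $g$ is half-integral, and almost every component of the subgraph $L=\{g=\frac12\}$ is a line. Moreover:
\begin{enumerate}
\item[(i)] There is no Borel choice of a direction on each line of a non-null Borel family of these lines.
\item[(ii)] A Borel set of vertices or edges meets almost every one of these lines in a set which is either empty or unbounded in both directions.
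\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the subgraph formed by the edges with $0<g<1$. At each of its vertices the weights of the $F$-edges add up to $1$, so its degrees are at least $2$.

If the cycles of $F$ were not null, Lemma \ref{lemcolor} would give a non-null Borel family of disjoint ones. Sending around each cycle its least weight would give a nonzero circulation with $|z|\le g$. So we may assume that $F$ is a forest.

Suppose that the vertices of degree at least $3$ in $F$ are not null. Then, for some $\varepsilon>0$, the set $V^*$ of vertices with at least three edges of weight $\ge\varepsilon$ is not null. Choose three such edges at each $v\in V^*$. They lead into three disjoint branches, i.e., components of the tree of $v$ with $v$ removed. Apply Lemma \ref{lemmean} to $F$ and these branches. Let $e_v^+$ and $e_v^-$ be the edges leading into the two branches of least mass, and let $D_v$ be the union of these two branches. In the tree $K$ of $v$ we then have
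\begin{equation}\label{third}
m_K(K\setminus D_v)\ge\tfrac13 .
\end{equation}

Define a flow $z_v$ on $K$ as follows. Set $z_v(e_v^\pm)=\pm1$, and proceed away from $v$. If $w\in D_v$ is reached by the edge $e$, set
\begin{equation*}
z_v(e')=-z_v(e)\,\frac{g(e')}{1-g(e)}
\end{equation*}
for all other $F$-edges $e'$ at $w$. Put $z_v=0$ on the remaining edges. Then $z_v$ is conserved at every vertex. With $c=g(1-g)$, we have $c(e_v^\pm)\ge\varepsilon^2$ and
\begin{equation*}
\frac{|z_v(e')|}{c(e')}=\frac{|z_v(e)|}{c(e)}\cdot\frac{g(e)}{1-g(e')}.
\end{equation*}
The last factor is at most $1$. It is at most $1-\varepsilon$ when $w\in V^*$, since then $1-g(e)-g(e')\ge\varepsilon$.

Fix an edge $e$ and a vertex $\rho$ of $K$. Every $v\in V^*$ with $z_v(e)\neq0$ and $\rho\notin D_v$ lies on the path from $\rho$ to $e$. On its way to $e$, the flow $z_v$ passes through all the later vertices of this kind. Therefore
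\begin{equation*}
\sum_{v\in V^*\cap K}\chi_{K\setminus D_v}(\rho)\,|z_v(e)|\le\varepsilon^{-2}c(e)\sum_{k\ge0}(1-\varepsilon)^k\le\varepsilon^{-3}g(e).
\end{equation*}
Integrating finite partial sums in $\rho$ against $m_K$, and using (\ref{third}), we obtain
\begin{equation}\label{dominated}
\sum_{v\in V^*\cap K}|z_v(e)|\le3\varepsilon^{-3}g(e).
\end{equation}

So for each Borel set $U\subset V^*$, the sum $\sum_{v\in U}z_v$ is a circulation dominated by a multiple of $g$, and it vanishes almost everywhere. Let $U$ run through the cells of a refining sequence of finite Borel partitions which separates points. Off one null set all these sums vanish. Shrinking the cell to a point $v$ and using (\ref{dominated}), we get $z_v=0$. This contradicts $z_v(e_v^+)=1$.

Thus almost every component of $F$ is a line, along which $g$ alternates between two values $\alpha$ and $1-\alpha$. The function $(2g-1)\min(g,1-g)$ is then a circulation dominated by $g$. Hence $\alpha=\frac12$.

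For (i), sending $\frac12$ along each line in the chosen direction would give a nonzero circulation with $|z|\le g$. For (ii), a subset of a line which is bounded in exactly one direction determines a direction. So does a finite nonempty subset: go from its least vertex to the lesser neighbor of that vertex on the line. Now apply (i).
\end{proof}

\section{MARTINGALES}\label{Mar}

For a standard probability space $\Omega$, let $\Omega\times G$ be the graph which consists of one copy of $G$ for each $\omega\in\Omega$, with the product measure on $\Omega\times E$. It is hyperfinite, and the measure is quasi-invariant by Fubini's theorem.

\begin{definition}
A \emph{randomization} of a fractional matching $f$ of $G$ is a fractional matching $g$ of some $\Omega\times G$ such that $\int_\Omega g(\omega,e)\dd\omega=f(e)$ almost everywhere. If $g$ can be taken to be a perfect matching, we say that $f$ is an \emph{average of perfect matchings}.
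\end{definition}

Every $\Omega$ is a measure preserving image of $[0,1]$, so one may always take $\Omega=[0,1]$.

\begin{lemma}\label{lemfatou}
An almost everywhere limit $g$ of randomizations of $f$ over a fixed $\Omega$ is a randomization of $f$.
\end{lemma}

\begin{proof}
The mean of $g$ is $f$ by bounded convergence. By Fatou's lemma, $\sum_{e\ni v}g(\omega,e)\le1$. The integral of this sum over $\Omega$ is $\sum_{e\ni v}f(e)=1$, so equality holds almost everywhere.
\end{proof}

\begin{proposition}\label{propmart}
Every fractional matching $f$ has a randomization which is an extreme fractional matching of $[0,1]^{\bn}\times G$. In particular it has a half-integral randomization.
\end{proposition}

\begin{proof}
All norms are $L^2$-norms. Put $f_0=f$. Given a fractional matching $f_n$ of $[0,1]^n\times G$, let $s_n\le 1$ be the supremum of $\|h\|^2$ over its randomizations $h$. Choose a randomization $f_{n+1}$ of $f_n$, on $[0,1]^{n+1}\times G$, with $\|f_{n+1}\|^2\ge s_n-2^{-n}$.

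The sequence $(f_n)$ is a bounded martingale on $[0,1]^{\bn}\times E$. By Doob's theorem it converges almost everywhere to some $g$. By Lemma \ref{lemfatou}, $g$ is a randomization of every $f_n$.

Let $z$ be a circulation with $|z|\le g$. Then $g\pm z$, with the sign chosen by a fair coin, is also a randomization of every $f_n$. Hence
\begin{equation*}
\|g\|^2+\|z\|^2\le s_n\le\|f_{n+1}\|^2+2^{-n}\le\|g\|^2+2^{-n},\quad(n\ge0),
\end{equation*}
and $z=0$. The last assertion follows from Theorem \ref{thext}.
\end{proof}

\section{ENDOMORPHISMS AND PROJECTIVE LIMITS}\label{End}

In this section the data are:
\begin{itemize}
\item a standard Borel probability space $(X,\mu)$, and a finite-to-one Borel map $r$ of $X$ onto $X$ with $\#r^{-1}(x)\ge2$ almost everywhere;
\item a standard Borel space $Z$, a Borel bijection $T$ of $Z$, and a countable-to-one Borel map $p:Z\to X$ with $p\circ T=r\circ p$.
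\end{itemize}
As in \cite{DJ07}, we assume that $\mu$ is \emph{strongly invariant}:
\begin{equation}\label{strong}
\int_X\phi\dd\mu=\int_X\frac1{\#r^{-1}(x)}\sum_{r(y)=x}\phi(y)\dd\mu(x),\quad(\phi\ge0).
\end{equation}
In particular $\mu\circ r^{-1}=\mu$. Define a $\sigma$-finite measure on $Z$ by
\begin{equation*}
\lambda(Y)=\int_X\#(Y\cap p^{-1}(x))\dd\mu(x).
\end{equation*}
A Borel set $Y$ is $\lambda$-null if and only if $p(Y)$ is $\mu$-null. By (\ref{strong}),
\begin{equation}\label{contract}
\lambda(T^{-1}Y)=\int_X\frac{\#(Y\cap p^{-1}(x))}{\#r^{-1}(x)}\dd\mu(x)\le\frac12\lambda(Y).
\end{equation}
The equality shows also that $T$ and $T^{-1}$ preserve null sets.

\begin{example}\label{extorus}
Let $B$ be an integer matrix with $|\det B|\ge2$. Take $X=\bt^d$ with Haar measure, $r(x)=Bx\bmod\bz^d$, $Z=\br^d$ and $T=B$. Then $\lambda$ is Lebesgue measure.
\end{example}

\begin{example}
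Let $X_\infty=\{(x_0,x_1,\dots)\mid r(x_{n+1})=x_n\}$ be the projective limit, with its automorphism $\hat r(x_0,x_1,\dots)=(r(x_0),x_0,x_1,\dots)$. We may take for $Z$ any $\hat r$-invariant Borel subset with countably many points over each $x_0$, with $T=\hat r$ and $p(x_0,x_1,\dots)=x_0$.

For a rational map of degree at least $2$ on its Julia set, with the measure of maximal entropy, one such set consists of the backward orbits which converge to a given repelling cycle. For a subshift with a strongly invariant measure, in which every symbol has at least two predecessors, one may take the two-sided sequences which are periodic far to the left.
\end{example}

\begin{theorem}\label{thendo}
Let $f_1,\dots,f_N\ge0$ be Borel functions on $Z$ such that
\begin{equation}\label{two}
\sum_{i=1}^N\sum_{j\in\bz}f_i(T^j\xi)=1\quad\lambda\text{-a.e.},\qquad
\sum_{p(\xi)=x}f_i(\xi)\le1\quad\mu\text{-a.e.},\quad(1\le i\le N).
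\end{equation}
Then there are sets $W_{i,t}\subset Z$, Borel jointly in $t\in[0,1]$ and $\xi$, whose indicator functions satisfy \textup{(\ref{two})} for almost every $t$, and such that
\begin{equation*}
f_i=\int_0^1\chi_{W_{i,t}}\dd t\quad\lambda\text{-a.e.},\quad(1\le i\le N).
\end{equation*}
If the inequalities in \textup{(\ref{two})} are equalities for the $f_i$, then they are equalities for the $\chi_{W_{i,t}}$, for almost every $t$.
\end{theorem}

\begin{proof}
\emph{The graph.} Let $\Pi$ be the set of periodic points of $r$. A point of $\Pi$ has exactly one preimage in $\Pi$, and other points have none. So (\ref{strong}) gives $\mu(\Pi)\le\frac12\mu(\Pi)$, and $\Pi$ is null. Remove a $T$-invariant null set from $Z$, so that $p(Z)$ misses $\Pi$ and the first identity in (\ref{two}) holds everywhere. The tiling graph of Example \ref{extile} then has no multiple edges.

At each vertex $(x,i)$ attach a new one-sided infinite path, with weights $s,1-s,s,\dots$, where $s=1-\sum_{p(\xi)=x}f_i(\xi)$. Call the resulting graph $G$. The weights form a fractional matching $f$ of $G$. Choose $\nu$ equivalent to $\lambda$ on each copy of $Z$, and to $\mu$ on each level of the attached paths. It is quasi-invariant by the remarks on null sets above.

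There is a countable-to-one Borel map $V\to X$ which sends $(x,i)$ and its attached path to $x$, and an orbit with representative $\xi$ to $p(\xi)$. It maps each component into a class of the relation ``$r^m(x)=r^n(x')$ for some $m,n\ge0$''. This relation is hyperfinite, and hyperfiniteness passes to inverse images under countable-to-one Borel maps and to subrelations \cite[Sections 5 and 8]{DJK94}. So $G$ is hyperfinite.

Let $g$ be the extreme randomization of $f$ given by Proposition \ref{propmart}. We will show that its lines are null. Then $g$ is a perfect matching, and its restriction to the edges $(\xi,i)$ gives the sets $W_{i,t}$. The last assertion follows because a function of $t$ which is at most $1$ and has mean $1$ equals $1$ almost everywhere.

Replacing $X$ and $Z$ by their products with $[0,1]^{\bn}$, on which $r$ and $T$ act trivially, we may regard $g$ as a fractional matching of $G$ itself. A line which contains an edge of an attached path contains that whole path. It contains the first edges of at most two such paths, so by Theorem \ref{thext}(ii) almost every line contains none.

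\emph{Lines as walks in $X$.} At each of its vertices in $V_0$, a line has two edges $(\xi,i)$ and $(T^j\xi,i')$ with $j\ge0$. Replace this pair by the sequence of positions
\begin{equation*}
p(\xi),\ p(T\xi),\ \dots,\ p(T^j\xi).
\end{equation*}
We call the points $y=T\xi,\dots,T^j\xi$ \emph{steps}, and say that $y$ leads \emph{up} from $p(T^{-1}y)$ to $p(y)=r(p(T^{-1}y))$. In this way the line becomes a walk in $X$, which crosses each of its steps either upward or downward. The walk has an integer height, defined up to an additive constant. It is infinite in both directions, because only $N$ vertices $(x,i)$ lie over a given $x$.

Let $Y\subset Z$ be the Borel set of all steps of all lines. An orbit is a single vertex, so each $y\in Y$ occurs just once, in just one walk. The set $Z_0$ of points $\xi$ with $g(\xi,i)=\frac12$ for some $i$ has at most $2N$ points in each fiber of $p$, and $Y\subset\bigcup_{m\ge0}T^{-m}Z_0$. By (\ref{contract}),
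\begin{equation}\label{finite}
\lambda(Y)\le4N.
\end{equation}
In particular we may assume that $Y$ meets each fiber of $p$ in a finite set.

We claim that on almost every line the height is unbounded above in both directions. By Theorem \ref{thext}(i), it cannot be bounded above in exactly one direction. Suppose it has a maximum $h$. By Theorem \ref{thext}(ii), infinitely many steps lead up to height $h$. But if $x$ and $h'$ denote the current position and height, then $r^{h-h'}(x)$ is constant along the walk. So all these steps lie in one fiber of $p$, which is impossible. This proves the claim.

Let $Y_n$ be the set of steps with the following property: after crossing the step downward from a height $h$, the walk reaches height $h-n$ before it returns to height $h$. The sets $Y_n$ decrease. By the claim the walk does return, so their intersection is empty. From (\ref{finite}) we get $\lambda(Y_n)\to0$.

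Now take $y\in Y$, leading up to a height $h$. From there follow the walk in either direction until it first reaches height $h+n$. The last step $y'$ belongs to $Y_n$, and $p(y')=r^n(p(y))$. Hence $p(Y)\subset r^{-n}(p(Y_n))$, and
\begin{equation*}
\mu(p(Y))\le\mu(p(Y_n))\le\lambda(Y_n)\to0.
\end{equation*}
So $Y$ is null. Since every line has steps, the lines are null.
\end{proof}

\begin{corollary}\label{corint}
Let $A$ be an integer matrix with $|\det A|\ge2$. Then every nonnegative solution of \textup{(\ref{trans})} and \textup{(\ref{cald})} is an average of wavelet sets. If $A$ is also expansive and \textup{(\ref{system})} is a Parseval frame, then \textup{(\ref{average})} holds with sets for which $\hat\psi_{i,t}=\chi_{W_{i,t}}$ generate Parseval frames.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thendo} to Example \ref{extorus}. A Parseval frame satisfies (\ref{cald}) by \cite{CCMW02}, and the Bessel bound for the translates gives $\sum_k|\hat\psi_i(\xi+k)|^2\le1$. Conversely, if the translates of $W$ are disjoint, the exponentials $\mathrm{e}^{2\pi\mathrm{i}k\cdot\xi}$ form a Parseval frame for $L^2(W)$. So indicator functions which satisfy (\ref{two}) generate Parseval frames.
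\end{proof}

\section{UNITARY MATRICES AND FLUX}\label{Uni}

For a general real dilation there is no endomorphism of the torus, and the argument of Section \ref{End} is not available. We use instead a property of unitary matrices which rules out Example \ref{exlac}.

Let $S$ be a set of vertices in one component, and let $\partial S$ be the set of edges with exactly one endpoint in $S$. We write $f(\partial S)$ for the sum of $f$ over $\partial S$. If $f$ is absolutely summable on $\partial S$, let
\begin{equation*}
\flux_f(S)=\sum_{v\in S,\ w\notin S}f(v,w)-\sum_{v\notin S,\ w\in S}f(v,w),
\end{equation*}
where $(v,w)$ runs over $E\subset V_0\times V_1$.

\begin{definition}
A fractional matching $f$ has \emph{integer flux} if, in almost every component, $\flux_f(S)\in\bz$ for every $S$ with $f(\partial S)<\infty$.
\end{definition}

In Example \ref{exlac} a half-line has flux $\pm\frac12$. The following lemma is the known integrality of the index of a pair of projections; see \cite{ASS94} and \cite{Kad02}.

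\begin{lemma}\label{lemindex}
Let $u:E\to\mathbb{C}$ be Borel. Suppose that on almost every component $K$ it is the matrix of a unitary operator from $\ell^2(K\cap V_1)$ onto $\ell^2(K\cap V_0)$. Then $|u|^2$ is a fractional matching with integer flux.
\end{lemma}

\begin{proof}
The rows and columns are unit vectors. Let $P_0$ and $P_1$ be the projections onto $\ell^2(S\cap V_0)$ and $\ell^2(S\cap V_1)$, and let $b=P_0uP_1$ act between these two spaces. The two sums defining the flux are the traces of the positive contractions $P_0-bb^*$ and $P_1-b^*b$. Suppose both are finite. The nonzero eigenvalues of $bb^*$ and $b^*b$ agree, with multiplicities. So the difference of the traces is the integer $\dim\ker b^*-\dim\ker b$.
\end{proof}

The next proposition says that the weight of $f$ leaves room for arbitrarily large perturbations along the lines.

\begin{proposition}\label{propkey}
Let $f$ be a fractional matching with integer flux. Let $g$ be a half-integral fractional matching such that $L=\{g=\frac12\}$ is not null, and put $a=f+g$. Call a circulation $z$ \emph{admissible} if it is bounded and $|z|\le a$ off $L$. Then
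\begin{equation}\label{unbounded}
\sup\Big\{\int_L|z|\dd\nu\ \Big|\ z\text{ admissible}\Big\}=\infty.
\end{equation}
\end{proposition}

\begin{proof}
If $g$ is not extreme, there is a nonzero circulation $z$ with $0\le g\pm z\le1$. It vanishes off $L$, so all its multiples are admissible. We may therefore assume that $g$ is extreme, and use Theorem \ref{thext}. In this proof ``line'' means a component of $L$. We delete the edges with $a=0$, and restrict the relations $R_n$ to the new components.

\medskip
\emph{Case 1: the components with at least two lines are not null.} A \emph{connector} is a finite path which joins two different lines and has no interior vertex on a line. By Lemma \ref{lemcolor} there are $\theta>0$ and a non-null Borel family $\mathcal P$ of disjoint connectors, with $a\ge\theta$ on all their edges.

Let $\mathcal P'\subset\mathcal P$ be Borel, and let $H$ be the union of $L$ and the connectors in $\mathcal P'$. The degrees of $H$ are at most $3$. Call an edge of $L$ a \emph{bridge} if it lies on no cycle of $H$. We claim that almost no line which meets $\mathcal P'$ has a bridge.

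A bridge divides its $H$-component into two sides. Apply Lemma \ref{lemmean} to these sides. If the two sides of a bridge have different masses, draw on it an arrow toward the heavier side. As we move along a line, the mass of the side ahead does not increase. So either all arrows on the line agree, or exactly one pair of successive arrows face each other. By Theorem \ref{thext}, almost every line has no arrows. Thus we may assume that both sides of every bridge have mass $\frac12$.

Let $\ell$ be a line with a bridge. By Theorem \ref{thext}(ii), its bridges are unbounded in both directions. Removing them cuts the $H$-component into pieces. Each piece lies between two successive bridges, meets $\ell$ in a finite set, and has mass $0$. Any other line $\ell'$ of the $H$-component lies in one piece $D$. It has no bridge, since the side of such a bridge not containing $\ell$ would lie in $D$ and have mass $0$.

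Hence $\ell$ is the only line with bridges in its $H$-component, and is determined by $\ell'$. Since $H$ is locally finite and $D\cap\ell$ is finite, the vertices of $\ell'$ nearest to $\ell$ in $H$ form a finite nonempty set. By Theorem \ref{thext}(ii), such lines $\ell'$ are null. So almost every line with a bridge is the only line of its $H$-component, which proves the claim.

Let $L'$ be the union of the lines which meet $\mathcal P'$. For large $n$, the edges of $L'$ which lie on a cycle of $H$ inside one $R_n$-class have measure at least $\frac23\nu(L')$. In each class choose, uniformly at random, a subgraph of $H$ with all degrees even. One parameter in $[0,1]$ can govern all these choices in a Borel way. Each edge on a cycle in the class is chosen with probability $\frac12$. The chosen subgraph is an edge-disjoint union of cycles, and we send one unit around each. For some value of the parameter we obtain a circulation $z'$, supported on $H$, with
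\begin{equation}\label{cycles}
|z'|\le1,\qquad\int_L|z'|\dd\nu\ge\tfrac13\nu(L').
\end{equation}

Let $L_0$ be the union of the lines which meet $\mathcal P$, so that $\nu(L_0)>0$. By Theorem \ref{thext}(ii), almost every such line meets infinitely many connectors. Fix $k$. Take a refining sequence of finite Borel partitions of $\mathcal P$ which separates points, and color the cells of one partition independently and uniformly with $k$ colors. For a given line, the probability of meeting all the colors tends to $1$ along the sequence. Hence there is a Borel partition $\mathcal P=\mathcal P_1\cup\dots\cup\mathcal P_k$ such that the lines which meet every $\mathcal P_i$ have measure at least $\frac12\nu(L_0)$.

Let $z_i$ be the circulation (\ref{cycles}) for $\mathcal P_i$. The connectors are disjoint, so $z=\theta\sum_i\pm z_i$ is admissible for every choice of signs. By Khintchine's inequality, the average of $|\sum_i\pm x_i|$ over all signs is at least $(3k)^{-1/2}\sum_i|x_i|$. So some choice gives
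\begin{equation*}
\int_L|z|\dd\nu\ge\frac{\theta\,\nu(L_0)}{6\sqrt3}\sqrt k.
\end{equation*}
This proves (\ref{unbounded}) in Case 1.

\medskip
From now on we consider only components with exactly one line $\ell$. A \emph{cut at} $e\in\ell$ is a set $S$ of vertices of the component which meets $\ell$ precisely in one of the two half-lines of $\ell\setminus\{e\}$. For an $R_n$-class $C$, let $E_C$ be the finite set of edges outside $L$ with both endpoints in $C$. Put
\begin{equation*}
\kappa_n(e)=\min\{a(\partial S\cap E_C)\mid S\text{ is a cut at }e\},
\end{equation*}
where $C$ is the $R_n$-class of the endpoint of $e$ in $V_0$. These functions are Borel and nondecreasing in $n$.

\medskip
\emph{Case 2: $\kappa_n\to\infty$ on a non-null subset of $L$.} Fix $n$ and a class $C$ which meets $\ell$. List the vertices $v_1,\dots,v_m$ of $C\cap\ell$ in their order along $\ell$. Consider flows $y$ on $E_C$ which satisfy $|y|\le a$ and are conserved off $\ell$. Let $d_i$ be the total net outflow from $v_1,\dots,v_i$, so that $d_m=0$. Choose the lexicographically least $y$ which maximizes $\sum_id_i$.

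Let $S_i\subset C$ be the set of vertices which can be reached from $\{v_1,\dots,v_i\}$ along edges of $E_C$ that can carry more flow in the direction of travel. It contains no $v_j$ with $j>i$, since sending more flow to such a vertex would increase $\sum_kd_k$. All edges of $E_C$ leaving $S_i$ are saturated, so $d_i=a(\partial S_i\cap E_C)$. In particular, $d_i\ge\kappa_n(e)$ if $v_i$ and $v_{i+1}$ are the endpoints of an edge $e\in L$.

For each $i<m$, send $d_i$ units back along $\ell$ from $v_{i+1}$ to $v_i$. Together with $y$, this gives a finitely supported flow $z_C$ which is conserved everywhere. It satisfies $|z_C(e)|\ge\kappa_n(e)$ for each $e\in L$ with both endpoints in $C$.

By Lemma \ref{lemcolor}, the classes split into countably many Borel families, in each of which the $z_C$ have disjoint supports and a common bound. Let $z^{(1)},z^{(2)},\dots$ be the sums over these families. Since the sets $E_C$ are disjoint, every finite sum $\sum_{k\le M}\pm z^{(k)}$ is admissible. The average of its absolute value over all signs is at least $\max_{k\le M}|z^{(k)}|$. Letting $M\to\infty$, we see that the supremum in (\ref{unbounded}) is at least the integral of $\kappa_n$ over the edges of $L$ with $R_n$-equivalent endpoints. This integral tends to infinity with $n$.

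\medskip
\emph{Case 3: $\sup_n\kappa_n(e)<\infty$ for almost every $e\in L$.} Take a pointwise convergent subsequence of minimizing cuts. By Fatou's lemma, its limit is a cut $S$ at $e$ with $a(\partial S)<\infty$. The only edge of $L$ in $\partial S$ is $e$, so $\flux_g(S)\in\frac12+\bz$. Since $f$ has integer flux,
\begin{equation}\label{nonzero}
\flux_{f-g}(S)\ne0.
\end{equation}

Define a Markov chain on the component by
\begin{equation*}
P(v,w)=\tfrac13(2f+g)(v,w),\quad P(w,v)=\tfrac13(f+2g)(v,w),\quad((v,w)\in E).
\end{equation*}
The matrix $P$ is doubly stochastic, so its transpose $P^*$ also defines a Markov chain. On each edge $P$ is positive in both directions, and the two values add up to $a$.

An \emph{excursion} is a path of the chain $P$, started on $\ell$ and stopped at its first return to $\ell$, if there is one. Start one excursion at every vertex of $\ell$. Reversing paths shows that the total expected number of passages from a vertex $w$ to a vertex $w'$ is
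\begin{equation}\label{passages}
h(w)P(w,w'),
\end{equation}
where $h(w)\le1$ is the probability that the chain $P^*$, started at $w$, visits $\ell$ at some time $\ge0$. For $v\in\ell$, let $q(v)$ and $q^*(v)$ be the probabilities that $P$ and $P^*$, started at $v$, never return to $\ell$.

Suppose first that $q$ is not almost everywhere zero. Let $s$ be a Borel function on the vertices of $L$, with $|s|\le1$. Take the expected net flow of the excursion from $v$, counted only on the event that it never returns. Multiply it by $s(v)$, and sum over $v\in\ell$. By (\ref{passages}), the resulting flow $y$ satisfies $|y|\le a$. It vanishes on $L$, is conserved off $\ell$, and has outflow $s(v)q(v)$ at $v\in\ell$.

Divide $\ell$ into its maximal segments contained in single $R_n$-classes, and fix $M$. Put $s=0$ on segments with more than $M$ vertices. On each other segment, let $s$ be $1$ before a certain vertex and $-1$ after it. Choose this vertex, and the value of $s$ there, so that $\sum sq=0$ over the segment. Returning the partial sums of $sq$ along $\ell$, as in Case 2, completes $y$ to an admissible circulation $z$.

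On an edge $e$ inside such a segment, $|z(e)|$ is the smaller of the sums of $q$ over the two parts into which $e$ divides the segment. Apply Theorem \ref{thext}(ii) to the sets $\{q>1/k\}$. It shows that $\sum q$ diverges in both directions on almost every line where $q\not\equiv0$. Letting $M\to\infty$ and then $n\to\infty$, we get (\ref{unbounded}). If $q^*$ is not almost everywhere zero, the same argument applies with $P^*$ in place of $P$.

It remains to exclude $q=q^*=0$. In that case all excursions are almost surely finite. Moreover $h=1$, because $P^*$ can reach any $w\notin\ell$ from $\ell$, before returning, with positive probability. Let $Q(v,w)$ be the probability that the excursion from $v$ ends at $w$. Let $S$ be any cut with $a(\partial S)<\infty$. By (\ref{passages}), the total expected number of crossings of $\partial S$ is finite. Counting the crossings with signs, we get
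\begin{equation*}
\tfrac13\flux_{f-g}(S)=\sum_{v\in\ell\cap S}\ \sum_{w\in\ell\setminus S}\big(Q(v,w)-Q(w,v)\big),
\end{equation*}
with absolute convergence.

The right side is a Borel function of the half-line $\ell\cap S$ alone, and it changes sign when we pass to the complementary half-line. The left side does not change when finitely many vertices are added to $S$ or removed from it, because $f-g$ is a circulation. By (\ref{nonzero}), the right side is therefore positive on all half-lines pointing in one direction, and negative on the others. This is a Borel choice of direction, contrary to Theorem \ref{thext}(i).
\end{proof}

\begin{theorem}\label{thflux}
A fractional matching $f$ with integer flux is an average of perfect matchings. In particular this holds for $f=|u|^2$, with $u$ as in Lemma \ref{lemindex}.
\end{theorem}

\begin{proof}
Let $\Omega$ be a product of uncountably many copies of $[0,1]$, with the product $\sigma$-algebra and measure. A measurable function on $\Omega\times E$ depends on only countably many coordinates. So our earlier results apply to it, and unused coordinates are always available.

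Let $\mathcal H$ be the set of half-integral randomizations of $f$ over $\Omega$. Let $d(g,g')$ be the measure of $\{g\ne g'\}$, and let $J(g)$ be the measure of $\{g=\frac12\}$. The metric space $(\mathcal H,d)$ is nonempty by Proposition \ref{propmart} and complete by Lemma \ref{lemfatou}. The function $J$ is continuous and nonnegative. Ekeland's variational principle \cite{Eke74} gives $g\in\mathcal H$ such that
\begin{equation}\label{ekeland}
J(g')\ge J(g)-\tfrac14d(g,g'),\quad(g'\in\mathcal H).
\end{equation}
We show that $J(g)=0$, which proves the theorem.

Suppose not. Absorb the coordinates on which $g$ depends into $G$; the lift of $f$ still has integer flux. Proposition \ref{propkey} gives an admissible $z$ with $\int_L|z|\dd\nu\ge3$. Put
\begin{equation*}
h^\pm=(1-\delta)g+\delta f\pm\delta z.
\end{equation*}
Where $g=0$ we have $|z|\le f$. Elsewhere $g\ge\frac12$, and $z$ is bounded. So $h^\pm$ are fractional matchings for small $\delta>0$. Using new coordinates, choose the sign by a fair coin, and then take a half-integral randomization of $h^\pm$. The result $g'$ belongs to $\mathcal H$.

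Let $\mathbb E$ denote integration over the new coordinates. Let $\alpha$ and $\beta$ be the measures of the parts of $\{g'\ne g\}$ over $L$ and off $L$, respectively. Off $L$ we have $g\in\{0,1\}$, so the sign of $g'-g$ is fixed and $\mathbb E|g'-g|=\delta|f-g|\le\delta$. Thus $\beta\le2\delta$. Over $L$ we have $|g'-g|\in\{0,\frac12\}$, so
\begin{equation*}
\alpha=2\int_L\mathbb E|g'-g|\dd\nu\ge\int_L\big(|h^+-g|+|h^--g|\big)\dd\nu\ge2\delta\int_L|z|\dd\nu\ge6\delta.
\end{equation*}
Hence $\alpha>0$ and $\alpha\ge3\beta$. It follows that
\begin{equation*}
J(g')\le J(g)-\alpha+\beta\le J(g)-\tfrac12(\alpha+\beta)=J(g)-\tfrac12d(g,g'),
\end{equation*}
which contradicts (\ref{ekeland}).
\end{proof}

\section{WAVELETS FOR ARBITRARY DILATIONS}\label{Arb}

We return to the system (\ref{system}). It remains to show that the Fourier transform of a wavelet is a unitary matrix on the tiling graph.

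\begin{theorem}\label{thmain}
Let $A$ be any invertible real $d$ by $d$ matrix, and suppose that the system \textup{(\ref{system})} is orthonormal. The following are equivalent:
\begin{enumerate}
\item[(i)] The functions $f_i=|\hat\psi_i|^2$ satisfy the Calder\'on formula \textup{(\ref{cald})}.
\item[(ii)] There are wavelet sets $(W_{1,t},\dots,W_{N,t})$, Borel jointly in $t\in[0,1]$ and $\xi$, for which \textup{(\ref{average})} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Integration in $t$ shows that (ii) implies (i). Assume (i), and take Borel versions of the $\hat\psi_i$. Orthonormality of the translates gives (\ref{trans}).

Let $\Delta_j=\bz^d\cap B^j\bz^d$. For $(i,0)\ne(i',j)$, the function $\Phi(\xi)=\hat\psi_i(\xi)\overline{\hat\psi_{i'}(B^{-j}\xi)}$ is integrable. By orthogonality, its Fourier transform vanishes on $\bz^d+A^{-j}\bz^d$. It then vanishes on the closure of this group, which is the annihilator of $\Delta_j$. Uniqueness of the Fourier transform on $\br^d/\Delta_j$ gives
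\begin{equation}\label{orth}
\sum_{k\in\Delta_j}\hat\psi_i(\xi+k)\,\overline{\hat\psi_{i'}(B^{-j}(\xi+k))}=0\quad\text{a.e.},\quad((i,0)\ne(i',j)).
\end{equation}

Let $\mathcal D$ be the countable additive group generated by the lattices $B^j\bz^d$, $j\in\bz$. Let $\Gamma$ be the group of maps $\xi\mapsto B^j\xi+\gamma$, with $j\in\bz$ and $\gamma\in\mathcal D$. By (\ref{cald}), no power $B^j$ with $j\ne0$ is the identity. So, for almost every $\xi$,
\begin{equation}\label{free}
B^j\xi-B^l\xi\notin\mathcal D,\quad(j\ne l).
\end{equation}
Choose a $\Gamma$-invariant conull Borel set $Z\subset\br^d$ on which (\ref{trans}), (\ref{cald}), (\ref{orth}) and (\ref{free}) hold everywhere. Form the tiling graph with $T=B$, $X=Z/\bz^d$ and $p$ the quotient map. By (\ref{free}) it has no multiple edges. Any probability measure on the edges which is equivalent to Lebesgue measure is quasi-invariant.

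The group $\Gamma$ is countable and solvable, hence amenable. By \cite{CFW81}, the orbit relation of a nonsingular action of such a group is hyperfinite off a null set. A Borel choice of representatives maps the vertices to $Z$ in a finite-to-one way, and it sends each component into one $\Gamma$-orbit. So the graph is hyperfinite.

Put $u(\xi,i)=\hat\psi_i(\xi)$. The rows of this matrix, indexed by $V_0$, are unit vectors by (\ref{cald}). The columns are unit vectors by (\ref{trans}). Suppose two different columns $(x,i)$ and $(x',i')$ have a common neighbor. Then $x=p(\xi)$ and $x'=p(B^{-j}\xi)$ for some $\xi$ and $j$, with $(i,0)\ne(i',j)$. Any common neighbor is the orbit of a point $\xi+k$, with $k\in\bz^d$ and $B^{-l}(\xi+k)\in B^{-j}\xi+\bz^d$ for some $l$. By (\ref{free}), this happens exactly when $l=j$ and $k\in\Delta_j$. So the inner product of the two columns is the sum in (\ref{orth}), and it vanishes.

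Thus $u$ is an isometry on each component. The projection $uu^*$ has all its diagonal entries equal to $1$, so $u$ is unitary. Theorem \ref{thflux} now gives (\ref{average}), with a wavelet set for almost every $t$. On the exceptional null set of parameters we substitute any one of these wavelet sets.
\end{proof}

\begin{corollary}\label{corlarson}
Let $A$ be an expansive real matrix. Then every orthonormal wavelet satisfies \textup{(\ref{average})}. There is a sequence of wavelet sets $(W_1^n,\dots,W_N^n)$ such that, up to null sets,
\begin{equation*}
\supp\hat\psi_i=\bigcup_{n\ge1}W_i^n,\quad(1\le i\le N).
\end{equation*}
In particular, the support of the Fourier transform of a single orthonormal wavelet contains a wavelet set. It is minimal under inclusion among all such supports if and only if it is itself a wavelet set.
\end{corollary}

\begin{proof}
The Calder\'on formula holds by \cite{CCMW02}, so Theorem \ref{thmain} applies. By Fubini's theorem, for almost every $t$ we have $W_{i,t}\subset\supp\hat\psi_i$ for all $i$, up to null sets. Among these wavelet sets choose a sequence whose indicator functions are dense in the $L^1$-metric. Then $\bigcup_nW_i^n$ contains almost every $W_{i,t}$, up to a null set, and by (\ref{average}) it contains $\supp\hat\psi_i$.

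For the last assertion, a minimal support must equal the wavelet set which it contains. Conversely, by (\ref{trans}) every support has measure at least $1$, while a wavelet set has measure $1$.
\end{proof}

\begin{remark}
Condition (i) of Theorem \ref{thmain} holds for all orthonormal wavelets with many non-expansive dilations as well; see \cite{BL17}. It cannot be omitted, even for Larson's question alone. Van Velthoven and Voigtlaender \cite{VV26} have constructed orthonormal wavelets in $L^2(\br^2)$ which violate (\ref{cald}), for non-expansive dilations that admit no wavelet set at all.
\end{remark}

\end{document}
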